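\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Xg}{\mathcal X}
\newcommand{\Wg}{\mathcal W}
\newcommand{\Kg}{\mathcal K}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ax}{\langle x\rangle}

\title{A short proof of Yajima's theorem on propagators for
multi-particle Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yajima's theorem provides a unique unitary propagator for $N$ particles
in a smooth electromagnetic field with time dependent interactions which
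may be critically singular. We derive it from two weighted $L^2$ bounds
for independent particles. These are proved directly from the
one-particle kernel, and no Strichartz estimate is quoted. The proof
includes the case of several critically singular clusters, for which the
original argument is incomplete. The invariance of the domain of the
harmonic oscillator then follows by one change of the unknown function.
\end{abstract}

\section{Introduction}

Let $N$ particles of masses $m_j>0$ and charges $e_j\in\R$ move in $\R^d$
under electromagnetic potentials $(\varphi,A)$ and an interaction $V$.
With $x=(x_1,\dots,x_N)\in X=\R^{Nd}$, their state
$u(t)\in\Hg=L^2(X)$ obeys
\begin{gather}
i\dot u=H(t)u,\qquad H(t)=H_0(t)+V(t,x), \label{eq}\\
H_0(t)=\sum_{j=1}^N H_j(t),\qquad
H_j(t)=\frac{(-i\nabla_j-e_jA(t,x_j))^2}{2m_j}+e_j\varphi(t,x_j).\notag
\end{gather}
A \emph{unitary propagator} is a strongly continuous family of unitary
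operators with $U(t,r)U(r,s)=U(t,s)$ and $U(s,s)=1$. The problem is to
find one whose orbits solve \eqref{eq}.

The abstract theory of evolution equations \cite{K70} does this when
$\pa_tH(t)$ is controlled by $H(t)$. Yajima removed this requirement by
using Strichartz estimates, first for one particle \cite{Y87,Y91} and
then for $N$ particles \cite{Y15}. Later work on pair interactions
without fields \cite{Ho,Y24,MZ} also uses estimates of this kind. We know
of no other proof of the general theorem. The proof in \cite{Y15} rests
on a vector valued Keel--Tao theorem \cite{KT} and the Christ--Kiselev
lemma \cite{CK}, and it refers to \cite{Y91} for unitarity.

One case is not covered by these tools. Lemma 2.3 of \cite{Y15} asserts
a retarded estimate between the endpoint norms of two \emph{different}
clusters. The Keel--Tao theorem concerns a single scale of spaces, and
the Christ--Kiselev lemma is not available when both time exponents equal
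$2$. For two free particles, some cases of this estimate were proved, and
one was left open, in \cite[\S2]{CGMZ}. Our purpose is to give a direct
proof of the theorem which needs none of the three ingredients above and
which includes this case.

We turn to the statements. We write $\ax=(1+|x|^2)^{1/2}$ and
$B=(\pa_jA_k-\pa_kA_j)$.

\begin{assumption}\label{A}
$\varphi$ and $A$ are real, every $\pa_x^\alpha\varphi$ is continuous and
every $\pa_x^\alpha A$ is $C^1$ on $\R\times\R^d$. Locally uniformly in
$t$, and with some $\ep_\alpha>0$,
\begin{gather*}
|\pa_x^\alpha\varphi|\le C_\alpha\quad(|\alpha|\ge2),\\
|\pa_x^\alpha A|+|\pa_x^\alpha\pa_tA|
+\ax^{1+\ep_\alpha}|\pa_x^\alpha B|\le C_\alpha\quad(|\alpha|\ge1).
\end{gather*}
\end{assumption}

Give $X$ the inner product $\sum m_jx_j\cdot y_j$. Lengths, Lebesgue
measures, the Laplacian $\Delta$ and the orthogonal projections $\pi_E$
onto subspaces $E$ refer to it. A function $w$ on $E$ is identified with
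$w\circ\pi_E$. A \emph{cluster} is a nonempty set
$D\subset\{1,\dots,N\}$, and $X_D$ is the space of the variables $x_j$,
$j\in D$. If $|D|\ge2$, $X_{D,r}$ is the orthogonal complement in $X_D$
of the diagonal $\{x_j=x_k:\ j,k\in D\}$. If $|D|=1$, $X_{D,r}=X_D$.
Put $n_D=\dim X_{D,r}$.

An exponent $p$ is \emph{admissible} in dimension $n$ if
$\max(1,n/2)\le p\le\infty$ and $(n,p)\ne(2,1)$. It is \emph{critical} if
$p=n/2$, which forces $n\ge3$, and \emph{subcritical} otherwise. Given
$p_D$ admissible in dimension $n_D$, set
\[
\frac1{a_D}=1-\frac{n_D}{2p_D},\qquad
\frac1{l_D}=\frac12-\frac1{2p_D},\qquad
\frac1{\theta_D}=\frac{n_D}{4p_D}.
\]

\begin{assumption}\label{V1}
$V=\sum_DV_D$, where $V_D$ is a real function on $\R\times X_{D,r}$. For
some admissible $p_D$ and all compact intervals $I$,
\[
V_D\in L^{a_D}(I,L^{p_D}(X_{D,r}))+L^1(I,L^\infty(X_{D,r})).
\]
If $p_D$ is critical, the first space is replaced by
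$C(I,L^{p_D}(X_{D,r}))$.
\end{assumption}

Let $\Si(2)=\{u: x^\alpha\pa^\beta u\in L^2,\ |\alpha+\beta|\le2\}$, let
$\Si(-2)$ be its dual, and let
\[
\Xg(I)=C(I,\Hg)\cap\bigcap_D
L^{\theta_D}\big(I,L^{l_D}(X_{D,r},L^2(X_{D,r}^\perp))\big),
\]
with the sum of the norms. The main theorem is Theorem 1.4 of \cite{Y15}.

\begin{theorem}\label{T1}
Under Assumptions \ref{A} and \ref{V1} there is exactly one unitary
propagator such that, for all $s\in\R$ and $f\in\Hg$, the function
$u(t)=U(t,s)f$ has the following properties.
\begin{enumerate}
\item[\rm(1)] For every compact interval $I$, $u\in\Xg(I)$ and
$\|u\|_{\Xg(I)}\le C_I\|f\|$.
\item[\rm(2)] $u$ is locally absolutely continuous in $\Si(-2)$, and
\eqref{eq} holds in that space for almost every $t$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{Y15} only $p_D\ge n_D/2$ is written. The rest of admissibility
is necessary: $l_D$ is negative if $p_D<1$, and for $(n_D,p_D)=(2,1)$
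statement (1) fails for a free particle \cite{MS}.
\end{remark}

We also prove the regularity theorem which accompanies it. Let
$\rho_D=2$ if $n_D\le3$ and $\rho_D=n_D/2$ if $n_D\ge5$. If $n_D=4$, let
$\rho_D\in(2,\infty)$ be arbitrary. Set
\[
\tilde p_D=\max(p_D,\rho_D),\qquad
\frac1{b_D}=\frac1{2a_D}+\frac12,\qquad
\frac1{q_D}=\frac1{2p_D}+\frac1{\rho_D}.
\]

\begin{assumption}\label{V2}
$V=\sum_DV_D$ with real $V_D$. For some admissible $p_D$ and all compact
intervals $I$, with Lebesgue spaces taken over $X_{D,r}$,
\[
V_D\in C(I,L^{\tilde p_D})+C(I,L^\infty),\qquad
\pa_tV_D\in L^{b_D}(I,L^{q_D})+L^1(I,L^\infty).
\]
\end{assumption}

This implies Assumption \ref{V1}, as one sees by truncating at height $1$.

\begin{theorem}\label{T2}
Let Assumptions \ref{A} and \ref{V2} hold. Let $\varphi$ be $C^1$, with
$|\pa_t\varphi|\le C\ax^2$ locally uniformly in $t$. For $f\in\Si(2)$,
$u(t)=U(t,s)f$ belongs to $C(\R,\Si(2))\cap C^1(\R,\Hg)$ and solves
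\eqref{eq} in $\Hg$. Moreover $\dot u\in\Xg(I)$ for all compact $I$.
\end{theorem}

\begin{remark}
This is Theorem 1.8 of \cite{Y15}, except that $\rho_D=2$ is taken there
when $n_D=4$. We do not claim that borderline case. Its proof in
\cite{Y15} needs the false embedding $H^2(\R^4)\subset L^\infty$, and for
$p_D=2$ the statement itself fails: if $f\in\Si(2)$ is unbounded on
$\R^4$, some real $V\in L^2(\R^4)$ has $Vf\notin L^2$.
Theorem \ref{T1} is not affected.
\end{remark}

We factor $V$ and estimate only operators between Hilbert spaces, as in
Kato's theory of smooth perturbations \cite{K66}. The central result is
Proposition \ref{P}, and several of its five steps use known ideas.
Step 1 is the usual $TT^*$ argument. Step 2 is a weighted form of the
atomic argument in \cite{KT}; for a recent related approach to the
endpoint, the near--far argument of Hadama and Toyoshima, see
\cite{HT,MuZ}. Step 3 is the subdivision idea of \cite{CK}, which becomes
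very short in Hilbert space. Step 4 adapts the treatment of disjoint
pairs by Iorio and O'Carroll \cite{IO}. We have not found Step 5 in the
literature. It reduces the estimate between two clusters to a dispersive
bound for a time ordered product, Lemma \ref{L}. That lemma extends
\cite[Lemma 2.2]{Y15} and is in the spirit of \cite{JSS}. If at most one
cluster is critical, Steps 4 and 5 can be omitted.

For Theorem \ref{T2} we apply Kato's device of conjugating by an
isomorphism \cite{K70} to $H(t)+\lambda\ax^2$, the comparison operator of
Faris and Lavine \cite{FL}. This replaces the gauge transformation, the
selfadjointness proof, the additional function spaces and the
commutation formulas of \cite[\S4]{Y15}.

Section 2 contains the estimates for $V=0$. Theorems \ref{T1} and
\ref{T2} are proved in Sections 3 and 4. All times lie in an arbitrary
fixed compact interval $I_0$. Constants may depend on $I_0$, but not on
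its subintervals. The norm $\|\cdot\|$ is that of $\Hg$ or of
$L^2(I,\Hg)$, or the corresponding operator norm. For a function on a
subspace $E$, $\|\cdot\|_p$ is the norm of $L^p(E)$. The space $\{0\}$
has measure one.

\section{Preliminaries}

\subsection{Fundamental solutions}

Apart from textbook facts we quote two results, both of which are also
quoted in \cite{Y15}. The first concerns one particle.

\begin{theorem}[\cite{Fu,Y91}]\label{F}
Under Assumption \ref{A}, $H_j(t)$ has a unitary propagator $U_j(t,s)$ on
$L^2(\R^d)$. For $f\in\Si(2)$, $U_j(t,s)f$ is continuous in $(t,s)$ with
values in $\Si(2)$ and $C^1$ with values in $L^2$, and
$i\pa_tU_jf=H_j(t)U_jf$, $i\pa_sU_jf=-U_jH_j(s)f$. There is $T\in(0,1]$
such that, for $0<|t-s|\le T$, $U_j(t,s)$ has the kernel
\[
|t-s|^{-d/2}
\exp\Big(\frac{im_j|x-x'|^2}{2(t-s)}+i\psi_j(t,s,x,x')\Big)b_j(t,s,x,x').
\]
Here $\psi_j$ is real. The $(x,x')$-derivatives of $\psi_j$ of order
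$\ge2$, and those of $b_j$ of order $\ge0$, are bounded uniformly in
$(t,s)$.
\end{theorem}

Put $U_D=\bigotimes_{j\in D}U_j$, regarded also as an operator on $\Hg$,
and $U_0=U_{\{1,\dots,N\}}$. These inherit the properties above. In
particular $U_D(t,s)$ has the kernel
$|t-s|^{-\dim X_D/2}e^{i|x-x'|^2/2(t-s)+i\psi}b$ on $X_D$, with the same
bounds on $\psi$ and $b$.

\begin{theorem}[\cite{AF}]\label{AF}
Let $\Phi$ and $b$ be smooth functions of
$(\xi,\zeta,\xi')\in\R^k\times\R^m\times\R^k$, with $\Phi$ real. Suppose
that the derivatives of $\Phi$ of order $\ge2$ and those of $b$ of order
$\ge0$ are bounded, and that
$|\det\pa_{(\xi,\zeta)}\pa_{(\xi',\zeta)}\Phi|\ge c>0$. Then the
oscillatory integral $f\mapsto\iint e^{i\Phi}bf(\xi')\,d\xi'd\zeta$ is
bounded on $L^2(\R^k)$, with norm controlled by $c$ and these bounds.
\end{theorem}

The case $k=0$ is included, by taking the tensor product with a Fourier
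transform.

\begin{lemma}\label{L}
Let $E,Y\subset X_D$ be subspaces of dimensions $n,\kappa$ with
$Y\cap E^\perp=\{0\}$, and let $T$ be small enough. Let $t$ lie strictly
between $r$ and $s$, where $|s-r|\le T$. Denote by $\delta$ the smaller
and by $\tau$ the larger of $|s-t|$ and $|t-r|$. Then, for
$1\le p\le\infty$ and bounded functions $w,w'\ge0$ on $E$ and $W\ge0$ on
$Y$,
\begin{equation}\label{three}
\|wU_D(s,t)WU_D(t,r)w'\|\le
C(\delta^{-\kappa}\tau^{-n})^{1/2p}\|w\|_{2p}\|W\|_p\|w'\|_{2p}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $w,W,w'$ simple with bounded support. It suffices to treat
$p=1$: for $1<p<\infty$, raise all three functions to the power $pz$ and
apply the three lines theorem on $0\le\operatorname{Re}z\le1$; the case
$p=\infty$ is trivial. Taking adjoints if necessary, we assume
$|t-r|=\delta$.

Put $K=X_D\ominus E$, $Z=X_D\ominus Y$ and $\nu=\dim X_D$. Write the
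final, intermediate and initial points in the product of the two kernels
as
\[
\eta+\sqrt\tau\,\xi,\qquad
y+\pi_Z(\eta'+\sqrt\tau\,\xi')+\sqrt\delta\,\zeta,\qquad
\eta'+\sqrt\tau\,\xi',
\]
with $\eta,\eta'\in E$, $\xi,\xi'\in K$, $y\in Y$ and $\zeta\in Z$. To
make the integrals converge absolutely, multiply $W$ by
$\chi(\ep\pi_Zx)$, where $\chi\in C_0^\infty(Z)$ and $\chi(0)=1$. The
bounds below are uniform as $\ep\to0$.

Fix $(\eta,y,\eta')$. The Jacobian and the normalizing factors of the
kernels combine to
\[
\tau^{(\nu-n)/2}\delta^{(\nu-\kappa)/2}(\tau\delta)^{-\nu/2}
=\delta^{-\kappa/2}\tau^{-n/2}.
\]
What remains is an operator on $L^2(K)$ of the form in Theorem \ref{AF},
whose amplitude has uniformly bounded derivatives. We drop from its phase
the term $\pm|y-\pi_Y(\eta'+\sqrt\tau\xi')|^2/2\delta$, which depends on
$\xi'$ only. The phase is then
\[
\pm\tfrac12\big(|\xi-v+c|^2+|\zeta|^2\big),\qquad
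v=\pi_Z\xi'+\sigma\zeta,\quad\sigma=\sqrt{\delta/\tau}\le1,
\]
with a constant vector $c$, plus a function whose derivatives of order
$\ge2$ are $O(\tau)$. The two squares have the same sign because $t$ lies
between $r$ and $s$.

For this quadratic part, the matrix in Theorem \ref{AF} is, up to sign,
the map $(\xi',\zeta)\mapsto(-\pi_Kv,\sigma v+\zeta)$. On its kernel
$(1+\sigma^2)v=\pi_Z\xi'$ and $\pi_Kv=0$, so
$|\pi_Z\xi'|^2=(\pi_K\pi_Z\xi',\xi')=0$. Hence $\xi'\in K\cap Y=\{0\}$
and $\zeta=0$. The determinant is therefore bounded away from zero for
$\sigma\in[0,1]$, and for small $T$ the same holds for the full phase.
Thus the operator is bounded uniformly in $(\eta,y,\eta')$. Integrating
against $W(y)w'(\eta')\,dy\,d\eta'$, multiplying by $w(\eta)$, and using
the Minkowski and Schwarz inequalities, we obtain \eqref{three}.
\end{proof}

Only finitely many $(D,E,Y)$ will occur, and we fix one $T$ for all of
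them. Taking $Y=\{0\}$, $W=1$ and the midpoint as the intermediate time,
we get
\begin{equation}\label{two}
\|wU_0(t,r)w'\|\le C|t-r|^{-n/2p}\|w\|_{2p}\|w'\|_{2p},
\qquad0<|t-r|\le T.
\end{equation}

\subsection{Strichartz estimates in weighted form}

Let $p$ be admissible in dimension $n=\dim E$, and let $1/a=1-n/2p$. A
\emph{weight of type $(E,p)$} is a function $w\ge0$ on $I\times E$ with
\[
[w]_I=\|w\|_{L^{2a}(I,L^{2p}(E))}<\infty.
\]
Let $G$ be the operator on $L^2(I,\Hg)$ with kernel
$\mathbf 1_{r<t}U_0(t,r)$. Then $\Gamma=G+G^*$ has kernel $U_0(t,r)$. For
an interval $J\subset I$, let $S_J(w)$ be the norm of the map
$f\mapsto w(t)U_0(t,s)f$ from $\Hg$ to $L^2(J,\Hg)$. It does not depend
on $s$. Since $U_0(t,r)=U_0(t,s)U_0(r,s)^*$, bounded weights satisfy
\begin{equation}\label{TT}
\|\mathbf 1_Jw\Gamma v\mathbf 1_{J'}\|\le S_J(w)S_{J'}(v),\qquad
S_I(w)^2=\|w\Gamma w\|.
\end{equation}

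\begin{proposition}\label{P}
Let $|I|\le T$.
\begin{enumerate}
\item[\rm(1)] $S_I(w)\le C[w]_I$ for weights $w$ of any given type.
\item[\rm(2)] $\|wGv\|\le C[w]_I[v]_I$ for bounded weights $v,w$ of given
types $(X_{D,r},p)$ and $(X_{D',r},p')$, where $D,D'$ are any two
clusters and $p,p'$ any admissible exponents.
\end{enumerate}
\end{proposition}

The proof uses a subdivision of $G$ and a convergent series.

Let $\omega$ be a continuous, strictly increasing function on $I$. Except
in Step 3 we take $\omega(t)=t$. For $\tau\in2^\Z$, the
\emph{$\tau$-cells} are the intervals
$J_k=\omega^{-1}([k\tau,(k+1)\tau))$. Given $r<t$, there is a largest
$\tau$ for which the indices of the $\tau$-cells of $r$ and $t$ differ by
at least $2$; they then differ by $2$ or $3$. Sorting the pairs $(r,t)$
by this $\tau$ gives $G=\sum_\tau G_\tau$, where the kernel of $G_\tau$
vanishes unless $\tau<\omega(t)-\omega(r)<4\tau$. The operator $wG_\tau v$
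consists of two orthogonal sums of blocks
$\mathbf 1_{J_{k+i}}w\Gamma v\mathbf 1_{J_k}$, one for $i=2$ and one for
$i=3$. By \eqref{TT},
\begin{equation}\label{cell}
\|wG_\tau v\|\le2\sup_kS_{J_k}(w)\,\sup_kS_{J_k}(v).
\end{equation}

For any $\ep_1,\dots,\ep_k>0$ we have
\begin{equation}\label{sum}
\sum_{z_1,\dots,z_k\in2^{\Z/2}}
\min\big(z_1^{-1},\dots,z_k^{-1},\,z_1^{\ep_1}\cdots z_k^{\ep_k}\big)
<\infty.
\end{equation}
Indeed, the logarithm of the summand is a continuous function of the
vector $\log z$, homogeneous of degree one and negative off the origin.
So it is at most $-c|\log z|$.

\begin{proof}[Proof of Proposition \ref{P}]
By monotone convergence we may take $w$ bounded in (1) as well. We
normalize $[v]_I=[w]_I=1$.

\medskip\noindent
\emph{Step 1. Statement (1) for subcritical $w$.}
By \eqref{two}, the kernel of $w\Gamma w$ has norm at most
$C\|w(t)\|_{2p}|t-r|^{-n/2p}\|w(r)\|_{2p}$, and $n/2p=1-1/a<1$. The
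H\"older and Hardy--Littlewood--Sobolev inequalities give
$\|w\Gamma w\|\le C$.

\medskip\noindent
\emph{Step 2. Statement (1) for critical $w$.}
Now $\|w(t)\|_n\le1$ and $n\ge3$. For $\alpha\in2^\Z$ let $P_\alpha$ be
the indicator function of $\{1/\alpha<w\le2/\alpha\}$. These are mutually
orthogonal projections of $L^2(I,\Hg)$. At the cost of a factor $2$ we
may assume
\begin{equation}\label{level}
w=\sum_\alpha\alpha^{-1}P_\alpha,\qquad\|P_\alpha(t)\|_1\le\alpha^n.
\end{equation}
By \eqref{two} with $p=1$ and by unitarity,
\begin{equation}\label{PP}
\|P_\alpha(t)U_0(t,r)P_\beta(r)\|
\le C\min\big(1,(\alpha\beta/|t-r|)^{n/2}\big).
\end{equation}
For $\beta=\alpha$ the right side has integral $C\alpha^2$ in $t$, so
$\|P_\alpha\Gamma P_\alpha\|\le C\alpha^2$. Together with the trivial
bound this gives
\begin{equation}\label{SP}
S_J(P_\alpha)\le C\min(\alpha,|J|^{1/2}).
\end{equation}
Put $z_1=\alpha/\sqrt\tau$ and $z_2=\beta/\sqrt\tau$. Then
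\[
(\alpha\beta)^{-1}\|P_\alpha G_\tau P_\beta\|
\le C\min\big(z_1^{-1},z_2^{-1},(z_1z_2)^{n/2-1}\big).
\]
The first two bounds come from \eqref{cell} and \eqref{SP}, and the third
from integrating \eqref{PP} over $\tau<t-r<4\tau$. If $\alpha$ or $\beta$
is fixed, $(z_1,z_2)$ determines the other two indices. So \eqref{sum}
and Schur's test for the block matrix indexed by $(\alpha,\beta)$ give
$\|wGw\|\le C$. Hence $S_I(w)^2\le2\|wGw\|\le C$.

\medskip\noindent
\emph{Step 3. Statement (2) when one weight is subcritical.}
Let it be $w$; the other case is the same. Take
$\omega(t)=\int_{\inf I}^t(\|w(r)\|_{2p'}^{2a'}+|I|^{-1})\,dr$, where
$1/a'=1-n_{D'}/2p'>0$. Then $G_\tau=0$ for $\tau\ge2$, and
$[w]_J\le\tau^{1/2a'}$ on each $\tau$-cell $J$. By \eqref{cell} and (1),
$\|wGv\|\le C\sum_{\tau\le1}\tau^{1/2a'}\le C$.

\medskip\noindent
\emph{Step 4. Statement (2) when $D\cap D'=\emptyset$.}
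The operators $w(t)U_{D^c}(t,r)$ and $U_D(t,r)v(r)$ act on different
particles, so they commute. Thus, for $g,h\in L^2(I,\Hg)$,
\begin{align*}
|(w(t)U_0(t,r)v(r)g(r),h(t))|
&=|(w(t)U_{D^c}(t,r)g(r),\,v(r)U_D(r,t)h(t))|\\
&\le\|w(t)U_0(t,r)g(r)\|\,\|v(r)U_0(r,t)h(t)\|.
\end{align*}
By the Schwarz inequality, the integral over $I\times I$ is at most
$S_I(w)S_I(v)\|g\|\|h\|$.

\medskip\noindent
\emph{Step 5. Statement (2) when both weights are critical and
$D\cap D'\ne\emptyset$.}
Put $\Kg=wGv$, $n=n_D$ and $n'=n_{D'}$. We have $\Kg^*=v\Gamma w-vGw$,
and $\|v\Gamma w\|\le C$ by (1). So $v$ and $w$ may be interchanged, and
we assume $n\le n'$. The same identity gives
\[
\|\Kg\|^2=\|\Kg\Kg^*\|\le C\|\Kg\|+\|wGv^2Gw\|.
\]
Since $\|\Kg\|<\infty$, it suffices to bound $wGv^2Gw$, in which the
three times are ordered as in Lemma \ref{L}.

Write $v=\sum\alpha^{-1}P_\alpha$ and $w=\sum\beta^{-1}Q_\beta$ as in
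\eqref{level}. Then $wGv^2Gw$ is the sum of the operators
\[
M=(\beta\alpha^2\gamma)^{-1}Q_\beta G_\tau P_\alpha G_\delta Q_\gamma,
\qquad\alpha,\beta,\gamma,\tau,\delta\in2^\Z.
\]
We treat the terms with $\delta\le\tau$; for the others, exchange the
roles of $(\beta,\tau)$ and $(\gamma,\delta)$. Put $q=n/2-1/4$. We claim
that
\begin{equation}\label{gain}
\|M\|\le C(\alpha^2/\delta)^{\ep}(\beta\gamma/\tau)^{\ep'},\qquad
\ep=\frac n{2q}-1>0,\quad\ep'=\frac{n'}{2q}-1>0.
\end{equation}
Granting this, let
$z=(\beta/\sqrt\tau,\ \alpha/\sqrt\delta,\ \gamma/\sqrt\delta,\
\sqrt{\delta/\tau})$. By \eqref{cell} and \eqref{SP}, applied to
$Q_\beta G_\tau P_\alpha$ and $P_\alpha G_\delta Q_\gamma$, we have
$\|M\|\le C\min(1,z_1^{-1},z_2^{-1},z_3^{-1})$. As $z_4\le1$,
\[
\|M\|\le C\min\big(z_1^{-1},\dots,z_4^{-1},\,
z_2^{2\ep}(z_1z_3z_4)^{\ep'}\big).
\]
If $\beta$ or $\gamma$ is fixed, $z$ determines the other four indices.
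So \eqref{sum} and Schur's test finish the proof as in Step 2.

It remains to prove \eqref{gain}. We freeze the positions $x^c$ of the
particles outside $D'$. Then $P_\alpha(t)$ becomes a function on
\[
Y=X_{D,r}\ \text{ if }D\subset D',\qquad
Y=X_{D\cap D'}\ \text{ otherwise}.
\]
Let $\kappa=\dim Y\ge1$, and let $\mu(t,x^c)$ be the integral of this
function over $Y$. Then $\mu(t)$ is a function on a subspace $F$ with
\begin{equation}\label{mu}
\dim F=n-\kappa,\qquad\|\mu(t)\|_{L^1(F)}\le C\alpha^n.
\end{equation}
Indeed, if $D\subset D'$ we take $F=\{0\}$. Otherwise $\mu(t)$ depends
only on the particles of $D\setminus D'$ and is invariant under their
simultaneous translation. We take for $F$ the orthogonal complement of
these translations in $X_{D\setminus D'}$. Since $F\oplus Y$ projects
isomorphically onto $X_{D,r}$, \eqref{mu} follows from \eqref{level}.

Lemma \ref{L} applies to the cluster $D'$ with this $Y$ and $E=X_{D',r}$.
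This is clear if $|D'|=1$, and also if $D=D'$, since then $Y=E$. In the
remaining cases $n\le n'$ shows that some particle of $D'$ is not in $D$.
Its coordinate vanishes on $Y$, so $Y$ contains no nonzero vector of the
diagonal of $X_{D'}$.

The kernel of $Q_\beta G_\tau P_\alpha G_\delta Q_\gamma$ at $(s,r)$
vanishes unless $0<s-r<8\tau$. It is the integral of
\[
\Pi(t)=Q_\beta(s)U_0(s,t)P_\alpha(t)U_0(t,r)Q_\gamma(r)
\]
over a set of $t\in J=I\cap[r,r+4\delta]$ on which $s-t>\tau$ and
$t-r>\delta$. Move the propagators of the particles outside $D'$ to the
two ends of $\Pi(t)$. Apply \eqref{three} with exponent $q$ to the middle
part for each $x^c$, and use the Schwarz inequality in $x^c$. As
$U_{D'}$ commutes with $\mu$, we obtain for $f,g\in\Hg$
\[
|(\Pi(t)f,g)|\le C\delta^{-\kappa/2q}
\Big(\frac{\beta\gamma}\tau\Big)^{n'/2q}
\|\mu(t)^{1/2q}U_0(t,r)f\|\,\|\mu(t)^{1/2q}U_0(t,s)g\|.
\]
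Since $q>1$ and $2q>n-\kappa$, $\mu^{1/2q}$ is a subcritical weight of
type $(F,q)$. Step 1 and \eqref{mu} give
$S_J(\mu^{1/2q})^2\le C\delta^{1-(n-\kappa)/2q}\alpha^{n/q}$. The kernel
therefore has norm at most
$C\delta(\alpha^2/\delta)^{n/2q}(\beta\gamma/\tau)^{n'/2q}$.
Multiplying by $8\tau(\beta\alpha^2\gamma)^{-1}$ gives \eqref{gain}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\Wg(I)$ consist of the measurable $w\ge0$ on $I\times X$ which are
dominated by a finite sum $\sum w_i$ of weights of the types
$(X_{D,r},p_D)$ and $(X_{D,r},\infty)$. Let $\|w\|_{\Wg(I)}$ be the
infimum of $\sum[w_i]_I$. Since
$1/\theta_D+1/2a_D=1/l_D+1/2p_D=1/2$, H\"older's inequality and its
converse give, for $u\in C(I,\Hg)$,
\begin{equation}\label{dual}
C^{-1}\|u\|_{\Xg(I)}\le
\sup\{\|wu\|:\|w\|_{\Wg(I)}\le1\}\le\|u\|_{\Xg(I)}.
\end{equation}
Bounded $w$ suffice in the supremum. Sobolev's inequality on $X_{D,r}$
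gives $\|w_i(t)\phi\|\le C\|w_i(t)\|_{2p}\|\phi\|_{H^1}$ for a weight of
type $(X_{D,r},p)$. Hence, for $w\in\Wg(I)$,
\begin{equation}\label{sob}
\|w(t)\|_{\Hg\to\Si(-2)}=\|w(t)\|_{\Si(2)\to\Hg}\in L^2(I).
\end{equation}
By a \emph{solution} of an equation we shall mean a function in
$C(I,\Hg)$ which is absolutely continuous in $\Si(-2)$ and satisfies the
equation there almost everywhere.

\begin{lemma}\label{Duh}
Let $|I|\le T$, $s\in I$, $f\in\Hg$, $w\in\Wg(I)$ and $h\in L^2(I,\Hg)$.
The problem $i\dot u=H_0(t)u+wh$, $u(s)=f$, has exactly one solution, and
\begin{gather}
\|u\|_{\Xg(I)}\le C(\|f\|+\|w\|_{\Wg(I)}\|h\|),\label{est}\\
\|u(t)\|^2=\|f\|^2+2\operatorname{Im}\int_s^t(h(r),w(r)u(r))\,dr.
\label{mass}
\end{gather}
\end{lemma}

\begin{proof}
If $u$ is the difference of two solutions and $\phi\in\Si(2)$, then
$(u(t),U_0(t,s)\phi)$ is absolutely continuous with derivative zero. So
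$u=0$.

Suppose that $w$ is bounded on the set where $h\ne0$, so that we may
take $w$ bounded. Then
\[
u(t)=U_0(t,s)f-i\int_s^tU_0(t,r)w(r)h(r)\,dr
\]
is a solution, and \eqref{mass} follows by differentiating
$\|U_0(s,t)u(t)\|^2$. The integral operator here is $G$ on
$I\cap[s,\infty)$ and $-G^*$ on $I\cap(-\infty,s]$. So \eqref{est}
follows from Proposition \ref{P} and \eqref{dual}.

In general, replace $h$ by $h_k=\mathbf 1_{\{w\le k\}}h$. The
corresponding solutions converge in $\Xg(I)$, by \eqref{est} applied to
their differences. Also $wh_k\to wh$ in $L^1(I,\Si(-2))$ by \eqref{sob}.
Hence the integrated equation, \eqref{est} and \eqref{mass} pass to the
limit.
\end{proof}

\paragraph{Proof of Theorem \ref{T1}.}
Put $w=|V|^{1/2}$. Then $\|w\|_{\Wg(I)}\to0$ as $|I|\to0$, uniformly in
$I\subset I_0$. For the parts of $V$ with a finite time exponent this is
the absolute continuity of the integral. For a part
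$W\in C(I_0,L^p)$ with $p<\infty$ we use
\begin{equation}\label{dini}
|W|\le(|W|-k)_++k,\qquad
\lim_{k\to\infty}\sup_{t\in I_0}\|(|W(t)|-k)_+\|_p=0,
\end{equation}
where the limit follows from Dini's theorem.

Given $v\in\Xg(I)$, let $u$ be the solution in Lemma \ref{Duh} with
$h=(\operatorname{sgn}V)wv$, so that $wh=Vv$. By \eqref{est} and
\eqref{dual}, the map $v\mapsto u$ has Lipschitz constant
$C\|w\|_{\Wg(I)}^2$ on $\Xg(I)$. This is at most $1/2$ when $|I|$ is
below a length depending only on $I_0$. On such intervals \eqref{eq} has
exactly one solution $u\in\Xg(I)$ with $u(s)=f$, and
$\|u\|_{\Xg(I)}\le C\|f\|$. For this solution $(h,wu)$ is real, so
$\|u(t)\|=\|f\|$ by \eqref{mass}.

Joining these solutions, we get a unique global solution $U(t,s)f$
satisfying (1) and (2). Uniqueness gives linearity and
$U(t,r)U(r,s)=U(t,s)$. So the isometries $U(t,s)$ are invertible, hence
unitary. Finally, $U(t,s)=U(t,0)U(s,0)^{-1}$ is strongly continuous in
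$(t,s)$, because $U(t,0)$ is unitary and strongly continuous in $t$.
\qed

\section{Proof of Theorem \ref{T2}}

\subsection{A comparison operator}

We assume the hypotheses of Theorem \ref{T2}. Assumption \ref{A} implies
$|A|+|\pa_tA|\le C\ax$. Hence each of $H_0(t)+\frac12\Delta$,
$\dot H_0(t)$ and $[\ax^2,H_0(t)]$ has the form
\begin{equation}\label{form}
O(\ax)\cdot\nabla+O(\ax^2),
\end{equation}
with continuous coefficients. For a function $W$ on $X_{D,r}$, Sobolev's
inequality gives
\begin{equation}\label{sob2}
\|W\phi\|\le C\|W\|_\rho\|(1-\Delta)\phi\|,\qquad\rho_D\le\rho\le\infty.
\end{equation}

\begin{lemma}\label{iso}
For large $\lambda$, $\Lambda(t)=H(t)+\lambda\ax^2$ is an isomorphism
$\Si(2)\to\Hg$ and $\Hg\to\Si(-2)$, with inverses bounded uniformly on
$I_0$. The map $\Lambda(t):\Si(2)\to\Hg$ and its inverse are strongly
continuous in $t$.
\end{lemma}

\begin{proof}
The oscillator $L=-\frac12\Delta+\lambda\ax^2$ maps $\Si(2)$ onto $\Hg$.
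Rescaling the standard estimate for $-\frac12\Delta+|x|^2$ by
$x\mapsto\lambda^{1/4}x$, and using $L\ge\lambda$, we have
\[
\|\Delta\phi\|+\lambda^{1/2}\|\ax\nabla\phi\|+\lambda\|\ax^2\phi\|
\le C\|L\phi\|,\qquad\lambda\ge1.
\]
By \eqref{dini} and \eqref{sob2},
$\|V(t)\phi\|\le\ep\|\Delta\phi\|+C_\ep\|\phi\|$ for every $\ep>0$. With
\eqref{form} this gives $\|(\Lambda(t)-L)L^{-1}\|\le1/2$ for large
$\lambda$. So $\Lambda(t):\Si(2)\to\Hg$ is inverted by a Neumann series.
As $\Lambda(t)$ is symmetric, the second isomorphism is the adjoint of
the first. Strong continuity of $\Lambda(t)$ follows from \eqref{form}
and \eqref{sob2}, and it passes to the uniformly bounded inverses.
\end{proof}

\begin{lemma}\label{dot}
There are $w\in\Wg(I_0)$ with $w\ge1$ and $g\in L^2(I_0)$ such that
$\|w(t)^{-1}\dot H(t)\phi\|\le g(t)\|\phi\|_{\Si(2)}$.
\end{lemma}

\begin{proof}
We omit the index $D$. Let $W\in L^b(I_0,L^q)$ be the first part of
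$\pa_tV_D$, and put $c(t)=\|W(t)\|_q$. Where $W\ne0$, factor
\[
|W|=\big\{(|W|/c)^{q/2p}c^{b/2a}\big\}\,
\big\{(|W|/c)^{q/\rho}c^{b/2}\big\}.
\]
The first factor is a weight of type $(X_{D,r},p)$. The second lies in
$L^2(I_0,L^\rho)$, so \eqref{sob2} applies to it. For the part in
$L^1(I_0,L^\infty)$, take both factors equal to the square root of its
modulus. Let $w$ be $1$ plus the sum of all the first factors, and use
\eqref{form} for $\dot H_0$.
\end{proof}

\subsection{Completion of the proof}

We first solve the equation which $z=\Lambda u$ ought to satisfy, and
then recover $u$. Put $R(t)=i\dot H(t)+\lambda[\ax^2,H_0(t)]$ and consider
\begin{equation}\label{z}
i\dot z=H(t)z+R(t)\Lambda(t)^{-1}z,\qquad z(s)=\Lambda(s)f.
\end{equation}
By \eqref{form} and the last two lemmas, $R\Lambda^{-1}z=wh$ with
$\|h\|\le C\|1+g\|_{L^2(I)}\|z\|_{C(I,\Hg)}$. The contraction argument of
Section 3 therefore gives a solution $z\in\Xg(I)$ of \eqref{z} whenever
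$s\in I$ and $|I|$ is below a length independent of $s$ and $f$.

Let $u=\Lambda^{-1}z\in C(I,\Si(2))$. In $\Si(-2)$ we have
\[
\Lambda(t')\big(u(t')-u(t)\big)=z(t')-z(t)-\int_t^{t'}\dot H(r)u(t)\,dr.
\]
The norm of $\dot H(r):\Si(2)\to\Si(-2)$ is integrable, by Lemma
\ref{dot} and \eqref{sob}. So Lemma \ref{iso} shows that $u$ is
absolutely continuous in $\Hg$, and $\Lambda\dot u=\dot z-\dot Hu$ almost
everywhere. Since $V$ commutes with $\ax^2$, we have
$\Lambda H-H\Lambda=\lambda[\ax^2,H_0]$ as maps $\Si(2)\to\Si(-2)$. Thus
\eqref{z} gives
\[
\Lambda(i\dot u)=H\Lambda u+\lambda[\ax^2,H_0]u=\Lambda Hu.
\]
Hence $i\dot u=Hu$. The right side is continuous in $\Hg$, so
$u\in C^1(I,\Hg)$. By \eqref{dual} and \eqref{sob} we have
$C(I,\Si(2))\subset\Xg(I)$, and uniqueness gives $u(t)=U(t,s)f$.

Finally, apply this with both $\lambda$ and $2\lambda$, and call the
solutions of \eqref{z} $z_\lambda$ and $z_{2\lambda}$. Then
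$i\dot u=Hu=2z_\lambda-z_{2\lambda}\in\Xg(I)$. Finitely many successive
intervals cover $I_0$, which proves Theorem \ref{T2}. \qed

\end{document}
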